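\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{A short proof that core metrics lift along fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manifolds with core metrics can be combined by connected sum within the class of manifolds of positive Ricci curvature. Reiser proved that the total space of a fibre bundle has a core metric if base and fibre do, under a compatibility condition on the structure group. We give a shorter proof of this theorem with the same hypotheses. The required convex boundary is a single explicit level set in the spherical suspension of the fibre, so no corners have to be glued or smoothed. The remaining piece is a cylinder warped by two power functions.
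\end{abstract}

\maketitle

\section{Introduction and Main Results}

The background of this note is the following problem.

\begin{question}
Which connected sums of closed manifolds of positive Ricci curvature again carry a metric of positive Ricci curvature?
\end{question}

Myers' theorem rules out sums with two non-simply-connected summands. On the positive side, Sha and Yang \cite{SY91} treated sums of copies of a product of two spheres, and Perelman \cite{Pe97} treated sums of complex projective planes. Burdick \cite{Bu19} isolated the property of the summands on which Perelman's argument depends. We use it in the form given in \cite{Re24}.

\begin{definition}
A \emph{core metric} on $M^n$ is a metric of positive Ricci curvature that contains an isometric copy of a closed hemisphere of the unit sphere $S^n$.
\end{definition}

In dimensions $n\geq4$, any connected sum of manifolds with core metrics has a metric of positive Ricci curvature \cite[Theorem B]{Bu19}. Core metrics were found on the compact simply-connected rank one symmetric spaces \cite{Pe97,Bu19}, and then on many linear sphere bundles \cite{Bu20,Re23}. Reiser \cite{Re24} extended this to general fibres. We call two metrics \emph{isotopic} if they are joined by a path of metrics of positive Ricci curvature.

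\begin{theoremAlph}[{Reiser \cite[Theorem A]{Re24}}]\label{T:A}
Let $p\geq2$ and $q\geq3$, and let the closed manifold $E$ be the total space of a fibre bundle with base $B^q$, fibre $F^p$ and structure group $G$. Assume that
\begin{enumerate}
\item $B$ has a core metric $\check g$,
\item $F$ has a $G$-invariant metric $\hat g$ of positive Ricci curvature, and
\item $\hat g$ is isotopic to a core metric $\hat g'$.
\end{enumerate}
Then $E$ has a core metric.
\end{theoremAlph}

Our purpose is to give a simpler proof of Theorem \ref{T:A}. The task is to remove a disc from $E$ so that the complement has positive Ricci curvature and convex boundary. The obvious disc, a product of two hemispheres, leaves a re-entrant corner. In \cite{Re24} this is overcome by building two further manifolds with corners, estimating their dihedral angles, and joining them by Burdick's gluing theorem for corners \cite{Bu20}. Their connection to the rest of $E$ uses warping functions defined by the differential equations of \cite{Re23}.

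We work instead in the suspension $dt^2+\sin^2(t)g_F$, $t\leq\frac\pi2$. We choose $g_F$ so that it contains a rotationally symmetric ball of radius $\frac\pi2$ and curvature at least $1$, with radial coordinate $y$. The hypersurface $\{y=\frac\pi2\}$ then has the right convexity, and it is orthogonal to the equator $\{t=\frac\pi2\}$, where a factor $S^{q-1}$ is to be closed off. Its only defect is that it runs into the singular tip $t=0$. Tilting it to $\{\sin t\cos y=\alpha\cos t\}$ moves it off the tip and preserves convexity. Undoing the tilt at a fixed distance from the tip restores orthogonality, at a cost of $O(\alpha)$ in the second fundamental form. A conformal change of size independent of $\alpha$ pays this cost. Finally, the tip is cut off and replaced by the rest of $E$, using a cylinder with warping functions $t^\gamma$ and $\eta t^\beta$.

Besides textbook formulas, the proof quotes three results: Perelman's gluing theorem, Burdick's cylinder along an isotopy, and the classical shrinking of fibres. All three are also used in \cite{Re24}. We use no statement proved in \cite{Re24} or \cite{Re23}, no gluing along corners and no local flexibility lemma.

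Several ideas come from earlier work. The reduction to $(D^q\times F)\setminus D^{p+q}$ is Burdick's \cite{Bu20}. From \cite{Re24} we keep the plan of lengthening the hemisphere in $F$, cutting a cone-like space over $F$, and ending with a doubly warped metric on the boundary sphere. Our cylinder plays the role of \cite[Proposition 2.8]{Re24}, whose mechanism goes back to \cite{SY91}. Small spheres warped by a small power of the radius appear, for instance, in \cite{HNW25}, and Zhou \cite{Zh26} uses a related construction in which a space built from suspensions is cut along a hypersurface of symmetry. The contribution here is the tilting argument of Proposition \ref{P:block}, together with the elementary Lemmas \ref{L:long} and \ref{L:neck}. We do not treat the additional results of \cite{Re24} on twisted disc bundles and on $S^2\times S^2$, which Theorem \ref{T:A} does not require.

Section \ref{S:prel} collects the formulas and quoted results. Section \ref{S:block} constructs the hypersurface in the suspension. Section \ref{S:glued} assembles the pieces and proves Theorem \ref{T:A}.

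\section{Preliminaries}\label{S:prel}

We write $ds_k^2$ for the unit round metric on $S^k$. The second fundamental form $\II(U,V)=g(\nabla_U\mathbf n,V)$ of a boundary is taken with respect to the outward unit normal $\mathbf n$. For a domain $\{u\leq0\}$ it is the restriction of $\Hess u/|du|$. A boundary is \emph{convex} if $\II>0$ and \emph{weakly convex} if $\II\geq0$. Multiplying the metric by $R^2$ divides the principal curvatures by $R$. If a function $\phi$ vanishes on the boundary, then $e^{2\phi}g$ induces the same boundary metric as $g$, and its second fundamental form is
\begin{equation}\label{E:conf}
\II+(\partial_{\mathbf n}\phi)\,g.
\end{equation}

\subsection{Warped products}

Consider the metric $dt^2+f(t)^2g+h(t)^2ds_m^2$ on $I\times M^k\times S^m$, and let $U$ and $V$ be unit vectors for $g$ and $ds_m^2$. The three factors are orthogonal for the Ricci tensor, and
\begin{equation}\label{E:ric}
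\begin{aligned}
\Ric(\partial_t,\partial_t)&=-k\frac{f''}{f}-m\frac{h''}{h},\\
\Ric(\tfrac Uf,\tfrac Uf)&=-\frac{f''}{f}+\frac{\Ric_g(U,U)-(k-1)f'^2}{f^2}-m\frac{f'h'}{fh},\\
\Ric(\tfrac Vh,\tfrac Vh)&=-\frac{h''}{h}+(m-1)\frac{1-h'^2}{h^2}-k\frac{f'h'}{fh};
\end{aligned}
\end{equation}
see \cite[Section 9.J]{Be87}. With respect to $\partial_t$, a slice has principal curvatures $f'/f$ and $h'/h$.

The suspension $g_0=dt^2+\sin^2(t)g_F$ of a metric $g_F$ on $F^p$ has $\Ric\geq p$ if $\Ric_{g_F}\geq p-1$. It has $\sec\geq1$ over any region where $g_F$ has $\sec\geq1$. For any function $\psi$ on $F$, the connection of a warped product gives
\begin{equation}\label{E:hess}
\begin{aligned}
\Hess(\cos t)+\cos t\,g_0&=0,\\
\Hess(\psi\sin t)+\psi\sin t\,g_0&=\sin t\,\big(\Hess_{g_F}\psi+\psi g_F\big).
\end{aligned}
\end{equation}

Write the points of $S^{p+m}\subseteq\R^p\times\R^{m+1}$ as $(\xi_1\sin\sigma,\xi_2\cos\sigma)$, with unit vectors $\xi_i$ and $\sigma\in[0,\frac\pi2]$. The next lemma is a variant of \cite[Lemma 2.3]{Re24}.

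\begin{lemma}\label{L:sphere}
Let $p,m\geq2$, and let $ds^2+A(s)^2ds_{p-1}^2+K(s)^2ds_m^2$ be a smooth metric on $S^{p+m}$, where $s=s(\sigma)\in[0,\ell]$ is increasing. Suppose that for some $c>0$
\begin{equation}\label{E:concave}
A''\leq-cA,\qquad K''\leq0,\qquad K'^2+cK^2\leq1.
\end{equation}
Then this metric is isotopic to $ds_{p+m}^2$.
\end{lemma}

\begin{proof}
Linear interpolation between $s(\sigma)$ and $\frac{2\ell}{\pi}\sigma$ defines a path of diffeomorphisms of the sphere, so we may assume $s=\frac{2\ell}{\pi}\sigma$. Smoothness means that $A$ is odd at $0$ with $A'(0)=1$ and even at $\ell$, and that $K$ is even at $0$ and odd at $\ell$ with $K'(\ell)=-1$; see \cite[Section 1.4]{Pe16}.

After decreasing $c$, the round pair $(\frac{2\ell}\pi\sin\sigma,\frac{2\ell}\pi\cos\sigma)$ also satisfies \eqref{E:concave}. Both \eqref{E:concave} and the smoothness conditions are convex, so they hold along the segment from $(A,K)$ to the round pair. Along this segment, concavity gives $0\leq A'\leq1$ and $-1\leq K'\leq0$. Hence every summand in \eqref{E:ric} is non-negative, and \eqref{E:concave} gives $\Ric\geq c$ for $0<s<\ell$. By continuity this holds everywhere. A rescaling completes the isotopy.
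\end{proof}

\subsection{Gluing and changing the boundary metric}

\begin{proposition}[{\cite[Section 4]{Pe97}, \cite[Theorem 2]{BWW19}}]\label{P:glue}
Let two compact manifolds of positive Ricci curvature be glued by an isometry between boundary components. If the sum of the two second fundamental forms is positive definite, then the union has a smooth metric of positive Ricci curvature which equals the given ones outside any prescribed neighbourhood of the seam.
\end{proposition}

\begin{proposition}[{\cite[Theorem 7]{Bu20}}]\label{P:isotopy}
Let $g_1,g_2$ be isotopic metrics on a closed manifold $Y$, and let $\nu\in(0,1)$. Then $[0,1]\times Y$ has a metric of positive Ricci curvature for which $\{0\}\times Y$ has induced metric $g_1$ and principal curvatures at least $-\nu$, while $\{1\}\times Y$ is convex and its induced metric is a constant multiple of $g_2$.
\end{proposition}

We use these in the following well-known form; compare \cite{Bu20} and \cite[Lemma 2.18]{Re24}.

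\begin{lemma}\label{L:boundary}
Let $N^n$ be compact, with positive Ricci curvature and weakly convex boundary, and let the induced metric on $\partial N$ be isotopic to $g_2$.
\begin{enumerate}
\item $N$ has a metric of positive Ricci curvature with convex boundary that induces $g_2$ on $\partial N$.
\item If $(\partial N,g_2)=(S^{n-1},ds_{n-1}^2)$, then $N\cup_{S^{n-1}}D^n$ has a core metric.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a $C^2$-small function $\phi$ with $\phi=0$ and $\partial_{\mathbf n}\phi>0$ on $\partial N$. Multiplying the metric by $e^{2\phi}$ preserves $\Ric>0$ and, by \eqref{E:conf}, makes the boundary convex. Attach the cylinder of Proposition \ref{P:isotopy}, with $\nu$ small, by Proposition \ref{P:glue}, and rescale.

(2) Use the metric from (1), and let $\nu>0$ be a lower bound for its principal curvatures. Choose $\sigma>0$ small with $\sin\sigma<\nu$. The ball of radius $\frac\pi2+\sigma$ in the unit sphere has boundary metric $\cos^2(\sigma)ds_{n-1}^2$ and principal curvatures $-\tan\sigma$. After multiplying the metric of $N$ by $\cos^2\sigma$, we can attach this ball by Proposition \ref{P:glue} without changing the hemisphere inside it.
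\end{proof}

\subsection{Fibre bundles}

\begin{proposition}[{\cite[9.59 and 9.70]{Be87}; see also \cite{Na79}}]\label{P:bundle}
Let $E\to B$ be a bundle with compact total space, fibre $F$ and structure group $G$. Fix a principal connection, a metric $\check g$ on $B$ and a $G$-invariant metric $\hat g$ on $F$, both of positive Ricci curvature. For small $r>0$, the metric on $E$ that equals $\check g$ on horizontal vectors and $r^2\hat g$ on vertical vectors, and makes these orthogonal, has positive Ricci curvature.
\end{proposition}

\section{The building block}\label{S:block}

We first lengthen the hemisphere of a core metric. In contrast to \cite[Lemma 3.1]{Re24}, we alter only a band around its equator.

\begin{lemma}\label{L:long}
Every core metric $g$ on a closed manifold $F^p$, $p\geq2$, is isotopic to a metric $g_F$ such that
\begin{enumerate}
\item $\Ric_{g_F}>(p-1)g_F$, and
\item $(F,g_F)$ contains a ball of radius greater than $\frac\pi2$ on which $g_F=dy^2+b(y)^2ds_{p-1}^2$ and $\sec\geq1$.
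\end{enumerate}
\end{lemma}

\begin{proof}
Extend the polar coordinates of the hemisphere slightly beyond $y=\frac\pi2$. The tensor $dy^2+\sin^2(y)ds_{p-1}^2-g$ vanishes to infinite order along the equator. Cut it off between $y=\frac\pi2+\sigma$ and $y=\frac\pi2+2\sigma$ and add it to $g$. This change tends to zero in $C^2$ as $\sigma\to0$. So after an isotopy, $F$ contains a ball of the unit sphere of radius $\frac\pi2+\sigma$, with $0<\sigma<1$. Fix $\mu\in(0,\frac\sigma2)$ with $\Ric_g\geq\mu^2(p-1)g$.

Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
\kappa(x)=1-a\,\zeta\Big(\frac{|x|-L}{\mu}\Big).
\]
We move the parameters along a path: first $a$ goes from $0$ to $1-\mu^2$ with $L=0$, and then $L$ goes from $0$ to $\frac{\pi}{4\mu}$. Throughout, $\kappa$ is smooth and even, and $\mu^2\leq\kappa\leq1$.

Let $b$ be an even solution of $b''=-\kappa b$ with $b(0)>0$, and set $w=-b'/b$ and $\theta=\arctan w$. Then $w(L)=\mu\tan(\mu L)\leq\mu$, and
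\[
\theta'=\frac{\kappa+w^2}{1+w^2}\in(0,1].
\]
Hence $b>0$ on $[0,L+\mu]$, and $\theta_0:=\theta(L+\mu)\leq2\mu<\sigma$. Since $\kappa=1$ for $x\geq L+\mu$, we can normalise $b$ so that $b(x)=\cos(x-L-\mu+\theta_0)$ there. Let $R$ be the first positive zero of $b$.

The metric $dx^2+b(x)^2ds_{p-1}^2$, $|x|\leq R$, is thus the unit sphere with the band of half-width $\theta_0$ about the equator replaced by $\{|x|\leq L+\mu\}$. Its sectional curvatures are convex combinations of $\kappa$ and $(1-b'^2)/b^2$. On $[0,R]$ we have
\[
(b'^2+\mu^2b^2)'=2bb'(\mu^2-\kappa)\geq0,
\]
and $b'^2+\mu^2b^2=1$ at $R$. Therefore $\sec\geq\mu^2$.

As $\theta_0<\sigma$, the same replacement can be made in $F$. Identifying the old and new bands by diffeomorphisms that depend continuously on $(a,L)$, we get a path of metrics on $F$ with $\Ric\geq\mu^2(p-1)$. It starts at $g$, since $b=\cos x$ for $a=0$. At its end, the rotationally symmetric ball has radius greater than $2L=\frac{\pi}{2\mu}$. Multiplying the final metric by $\mu_1^2$, with $\mu_1$ slightly less than $\mu$, gives $g_F$.
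\end{proof}

Fix such a metric $g_F$ and let $D=\{y\leq\frac\pi2\}\subseteq F$. Choose a smooth function $\psi$ on $F$ that equals $\cos y$ on $D$ and is negative elsewhere. On $D$ we have $(b\cos y-b'\sin y)'=-(b''+b)\sin y\geq0$, and $b(0)=0$. Hence
\begin{equation}\label{E:psi}
\Hess_{g_F}\psi+\psi g_F=b\,(b\cos y-b'\sin y)\,ds_{p-1}^2\geq0\qquad\text{on }D.
\end{equation}

Let $X=(0,\frac\pi2]\times F$ and $g_0=dt^2+\sin^2(t)g_F$. Fix a smooth non-increasing function $\chi(t)$ with $\chi=1$ for $t\leq\frac\pi6$ and $\chi=0$ for $t\geq\frac\pi3$. For $0<\alpha\leq\frac14$ define
\[
u=\psi\sin t-\alpha\chi(t)\cos t,\qquad Z=\{u=0\}.
\]
The set $\{u\geq0\}$ lies over $D$, where it is given by
\begin{equation}\label{E:region}
\cos y\geq\alpha\chi(t)\cot t.
\end{equation}
In particular, $t\geq\arctan\alpha$ on this set.

At points of $Z$ with $t\geq\frac\pi6$ we have $\cos y<\frac12$, so
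\begin{equation}\label{E:grad}
|du|_{g_0}^2\geq\sin^2y\geq\tfrac12.
\end{equation}
At points of $Z$ with $t\leq\frac\pi6$ we have $\partial_tu=\cos t\cos y+\alpha\sin t>0$. So $Z$ is a smooth hypersurface. It is a rotationally symmetric $p$-disc with centre $(t,y)=(\arctan\alpha,0)$, and it coincides with $\{y=\frac\pi2\}$ for $t\geq\frac\pi3$.

\begin{proposition}\label{P:block}
For sufficiently small $\alpha$, there is a metric $g_X$ of positive Ricci curvature on $X$ such that
\begin{enumerate}
\item $g_X=g_0$ for $t\leq\frac\pi{12}$ and for $t\geq\frac{5\pi}{12}$,
\item $Z$ is weakly convex as a boundary of $\{u\leq0\}$, and
\item $g_X$ and $g_0$ induce the same metric on $Z$, and this metric has positive sectional curvature.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho(t)\geq0$ be smooth, supported in $(\frac\pi{12},\frac{5\pi}{12})$ and equal to $1$ on $[\frac\pi6,\frac\pi3]$. We set
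\[
g_X=e^{2\delta\rho u}g_0.
\]
This metric satisfies (1) and agrees with $g_0$ along $Z$. The metric $g_0$ has $\Ric\geq p$ on $X$ and $\sec\geq1$ over $D$. The function $\rho u$ is supported in a fixed compact set, and it is bounded in $C^2$ uniformly in $\alpha$. We can therefore fix $\delta>0$, \emph{independently of $\alpha$}, so that $g_X$ has $\Ric>0$ on $X$ and $\sec>0$ over $D$.

Hessians and norms below refer to $g_0$. Put $T=\Hess(\chi\cos t)+\chi\cos t\,g_0$. This tensor does not depend on $\alpha$, and by \eqref{E:hess} it vanishes unless $t\in[\frac\pi6,\frac\pi3]$. Choose $C>0$ with $T\leq Cg_0$. Since $u=0$ on $Z$, formulas \eqref{E:hess} and \eqref{E:psi} give $\Hess u\geq-\alpha T$ along $Z$. By \eqref{E:conf}, the second fundamental form of $Z$ for $g_X$ satisfies
\[
|du|\,\II=\Hess u+\delta\rho|du|^2g_0\geq-\alpha T+\delta\rho|du|^2g_0\qquad\text{on }TZ.
\]
For $t\notin[\frac\pi6,\frac\pi3]$ the right-hand side is non-negative, because $T=0$. For $t\in[\frac\pi6,\frac\pi3]$ it is at least $(\frac\delta2-\alpha C)g_0$, by \eqref{E:grad}. So (2) holds once $\alpha\leq\frac{\delta}{2C}$.

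Finally, $Z$ is weakly convex and lies in the region where $g_X$ has $\sec>0$. The Gauss equation gives (3).
\end{proof}

\section{Core metrics on glued spaces}\label{S:glued}

Theorem \ref{T:A} will follow from the next result, which corresponds to the case of a trivial disc bundle in \cite[Theorem 4.1]{Re24}. Throughout, $p\geq2$, $m=q-1\geq2$ and $n=p+q$.

\begin{theorem}\label{T:glued}
Let $F^p$ be closed with a core metric $g$. Let $N^n$ be compact, with positive Ricci curvature and weakly convex boundary $S^m\times F$. If the induced metric on $\partial N$ is isotopic to $ds_m^2+g$, then
\[
M=N\cup_{S^m\times F}(D^q\times F)
\]
has a core metric.
\end{theorem}

Fix $g_F$ as in Lemma \ref{L:long}, and then $\alpha$ and $g_X$ as in Proposition \ref{P:block}. Put $t_0=\frac\alpha2$, so that $t_0<\arctan\alpha$ and $t_0<\frac\pi{12}$.

\subsection{Topological decomposition}\label{SS:top}

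Regard $D^q\times F$ as $[t_0,\frac\pi2]\times F\times S^m$ with $S^m$ collapsed at $t=\frac\pi2$, so that $x=\frac\pi2-t$ is the radial coordinate of $D^q$. Let $\Omega=\{u\geq0\}$, a subset of the interior of $D^q\times F$.

View $\Omega$ as a subset of $\R^p\times\R^q$, with radii $y$ and $x$. By \eqref{E:region} it is the set where $\cos y-\alpha\chi(t)\cot t\geq0$. This function is non-increasing along rays from the origin, and its radial derivative is negative on $\partial\Omega$. Indeed, if $y>0$ this comes from the first term, and if $y=0$ it comes from the second, since $\chi=1$ near such a point. Thus $\Omega$ is star-shaped with boundary transverse to the rays. It is therefore a smoothly embedded $n$-disc, and we identify $\partial\Omega$ with $S^{n-1}$ by radial projection.

Inserting a collar, we obtain
\begin{equation}\label{E:dec}
M\setminus\Omega^\circ\cong N\cup(I\times F\times S^m)\cup W,\qquad W=(D^q\times F)\setminus\Omega^\circ.
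\end{equation}

\subsection{The metric on $W$}\label{SS:W}

Fix a smooth concave function $H\colon[0,\infty)\to[0,1]$ with $H(x)=\sin x$ near $0$ and $H=1$ on $[2,\infty)$. Since $0\leq H'<1$ away from $0$, there is $c_0>0$ with $H'^2+c_0H^2\leq1$. For $0<\varepsilon\leq\frac\pi{24}$ define
\[
g_W=g_X+h(t)^2ds_m^2,\qquad h(t)=\varepsilon H\Big(\frac{\pi/2-t}{\varepsilon}\Big).
\]
Near $t=\frac\pi2$ this is $dx^2+\varepsilon^2\sin^2(x/\varepsilon)ds_m^2+\cos^2(x)g_F$. So $g_W$ is smooth on $D^q\times F$.

\begin{lemma}\label{L:W}
The metric $g_W$ has positive Ricci curvature. The component $\partial\Omega$ of $\partial W$ is weakly convex, and its induced metric is isotopic to $ds_{n-1}^2$.
\end{lemma}

\begin{proof}
For $t\leq\frac{5\pi}{12}$ we have $h=\varepsilon$. There $g_W$ is the product of $g_X$ and a round sphere of dimension $m\geq2$, so $\Ric>0$. For $t\geq\frac{5\pi}{12}$ we apply \eqref{E:ric} with $f=\sin t$. Since $h$ is concave and non-increasing, every summand is non-negative. The three expressions are at least $p$, $1$ and $c_0\varepsilon^{-2}$ respectively, and these bounds extend to $t=\frac\pi2$ by continuity.

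The second fundamental form of $\partial\Omega$ is the direct sum of that of $Z$ and of $h\,(\partial_{\mathbf n}h)\,ds_m^2$. Here $\partial_{\mathbf n}h=0$, because $h$ is constant for $t\leq\frac{5\pi}{12}$ and $\mathbf n$ is tangent to $F$ for $t\geq\frac{5\pi}{12}$. So $\partial\Omega$ is weakly convex by Proposition \ref{P:block}(2).

Write the metric of $Z$ as $ds^2+A(s)^2ds_{p-1}^2$, where $s\in[0,\ell]$ is the distance from the centre. By Proposition \ref{P:block}(3), $A''\leq-cA$ for some $c>0$. For $t\geq\frac\pi3$ we have $\ell-s=\frac\pi2-t$, and elsewhere $\ell-s\geq\frac\pi6>2\varepsilon$. The metric of $\partial\Omega$ is therefore
\[
ds^2+A(s)^2ds_{p-1}^2+K(s)^2ds_m^2,\qquad K(s)=\varepsilon H\Big(\frac{\ell-s}{\varepsilon}\Big).
\]
It satisfies \eqref{E:concave} after decreasing $c$, so Lemma \ref{L:sphere} applies.
\end{proof}

\subsection{The metric on $I\times F\times S^m$}

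\begin{lemma}\label{L:neck}
Let $\nu>0$. For all sufficiently small $\eta>0$, there is a metric of positive Ricci curvature on a cylinder $[t_1,1]\times F\times S^m$ with the following properties.
\begin{enumerate}
\item At $t=1$, the induced metric is $g_F+\eta^2ds_m^2$. The principal directions are tangent to $F$ and to $S^m$, with principal curvatures greater than $1$ and greater than $0$, respectively.
\item At $t=t_1$, the induced metric is $R^2(g_F+ds_m^2)$ for some $R>0$, and all principal curvatures are greater than $-\nu/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda>p-1$ satisfy $\Ric_{g_F}\geq\lambda g_F$. Choose first $\beta\in(0,1)$ small and then $\gamma>1$ close to $1$ so that, with $Q=p\gamma+m\beta-1$,
\begin{equation}\label{E:exponents}
p\gamma(\gamma-1)<m\beta(1-\beta),\qquad\gamma Q<\lambda,\qquad\beta Q<m-1.
\end{equation}
For $\eta<1$ define $t_1\in(0,1)$ by $\eta=t_1^{\gamma-\beta}$, and consider
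\[
dt^2+t^{2\gamma}g_F+\eta^2t^{2\beta}ds_m^2.
\]
On $[t_1,1]$ the warping functions $f=t^\gamma$ and $h=\eta t^\beta$ satisfy $f/t\leq1$ and $h/t\leq t_1^{\gamma-1}\leq1$. After multiplication by $t^2$, the three expressions in \eqref{E:ric} are at least
\[
m\beta(1-\beta)-p\gamma(\gamma-1),\qquad\lambda\frac{t^2}{f^2}-\gamma Q,\qquad(m-1)\frac{t^2}{h^2}-\beta Q.
\]
All three are positive by \eqref{E:exponents}.

At $t=1$ the principal curvatures are $\gamma$ along $F$ and $\beta$ along $S^m$, which gives (1). At $t=t_1$ we have $f=h=t_1^\gamma=:R$, and the principal curvatures are at least $-\gamma/t_1=-\gamma t_1^{\gamma-1}/R$. Since $t_1^{\gamma-1}\to0$ as $\eta\to0$, this gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{T:glued}}

The product metrics $ds_m^2+g$ and $ds_m^2+g_F$ are isotopic, since $m\geq2$. By Lemma \ref{L:boundary}(1), we may assume that $\partial N$ has induced metric $ds_m^2+g_F$ and principal curvatures at least some $\nu>0$. Choose $\varepsilon\leq\frac\pi{24}$ so small that Lemma \ref{L:neck} holds for this $\nu$ and for $\eta=\varepsilon/\sin t_0$.

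We equip the three pieces in \eqref{E:dec} with metrics as follows. On the cylinder we use the metric of Lemma \ref{L:neck}. On $N$ we multiply the metric by $R^2$. Its boundary then matches the end $t=t_1$ of the cylinder and has principal curvatures at least $\nu/R$. On $W$ we use $g_W/\sin^2t_0$. Its boundary component $\{t=t_0\}$ then has metric $g_F+\eta^2ds_m^2$, matching the end $t=1$ of the cylinder. The principal curvatures of this component are $-\cos t_0$ along $F$ and $0$ along $S^m$.

At both seams the sum of the second fundamental forms is positive definite. Proposition \ref{P:glue} gives a metric of positive Ricci curvature on $M\setminus\Omega^\circ$ that is unchanged near $\partial\Omega$. By Lemma \ref{L:W} and Lemma \ref{L:boundary}(2), $M$ has a core metric.\qed

\subsection{Proof of Theorem \ref{T:A}}

Let $\pi\colon E\to B$ be the projection and let $D^q\subseteq B$ be the hemisphere of $\check g$. Trivialise the bundle near $D^q$, and choose a principal connection that is the product connection over $D^q$. By Proposition \ref{P:bundle}, for small $r>0$ the space $E$ has a metric of positive Ricci curvature that equals $\check g+r^2\hat g$ on $\pi^{-1}(D^q)=D^q\times F$.

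Put $N=E\setminus\pi^{-1}(D^q)^\circ$. Its boundary $S^{q-1}\times F$ is totally geodesic, with induced metric $ds_{q-1}^2+r^2\hat g$. Since $q-1\geq2$, hypothesis (3) shows that this metric is isotopic to $ds_{q-1}^2+\hat g'$ through product metrics. Theorem \ref{T:glued} now gives a core metric on $N\cup(D^q\times F)=E$.\qed

\end{document}
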